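\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\def\X{\mathcal C}
\def\cA{\mathcal A}
\def\cO{\mathcal O}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\Qb{\overline{\mathbb Q}}
\def\Qtr{\mathbb Q^{\mathrm{tr}}}
\def\tG{\widetilde\Gamma}
\def\b#1{\mathbf{#1}}

\title[Superelliptic CM Jacobians and graph Laplacians]
{CM Jacobians of superelliptic curves with many automorphisms,
via graph Laplacians}
\author{Claude}
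\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Obus and Shaska decided which superelliptic curves with many automorphisms
have a Jacobian with complex multiplication, and deduced that Streit's
sufficient condition is also necessary for these curves. Their proof builds
on the hyperelliptic case, due to M\"uller and Pink, and both papers depend
on machine computation. We give a proof of the whole result, including the
hyperelliptic case, that can be checked by hand. The Galois group acts on the
$(\zeta-1)^2$-torsion of the Jacobian through Laplacians of weighted graphs on
the branch locus, and complex multiplication imposes relations on these
Laplacians which the regular polyhedra violate.
\end{abstract}

\maketitle

%********************************************
\section{Introduction}

A complex abelian variety $\cA$ has \emph{complex multiplication} (CM) if
$\End^0\cA=\End\cA\otimes\Q$ has a commutative semisimple subalgebra of
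dimension $2\dim\cA$. We say that a curve has CM when its Jacobian does. A
curve of genus at least $2$ has \emph{many automorphisms} if all other curves
near it in moduli have fewer automorphisms. Oort asked whether such curves
always have CM. They do not, as Wolfart observed; see \cite[\S1]{MP}. Streit
\cite{Streit} found a sufficient condition: a curve $\X$ has CM if
$\Sym^2H^0(\X,\omega_\X)$ contains no nonzero vector fixed by $\Aut\X$.

M\"uller and Pink \cite{MP} settled the question for hyperelliptic curves, and
Obus and Shaska \cite{OS} for superelliptic curves $y^n=f(x)$. Apart from
infinite families that always have CM, there are $68$ curves to consider. They
are branched along the special orbits of the polyhedral groups and are listed
in Table~\ref{Tlist}. The main theorem of \cite{OS} says that exactly nine of
them have CM. These nine are recognized by evaluating a character sum in GAP.
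The other $59$ are excluded by three methods. The first is the hyperelliptic
classification, which itself uses $j$-invariants and Frobenius polynomials
found by computer. The second is the theory of semistable models, applied to
trees most of which are found by computer. The third is a comparison, in Sage
and Magma, of number fields generated by Frobenius elements, for curves of
genus up to $90$.

In this paper we reprove that theorem (Theorem~\ref{Tmain}) and the resulting
converse of Streit's criterion (Corollary~\ref{Cmain}). We use no computer, no
semistable models and no Frobenius polynomials, and we do not assume the
hyperelliptic case. The positive results follow from the Clebsch--Gordan
formula and the degrees of Klein's ground forms. All the negative results come
from one formula. Suppose for simplicity that $n=\ell$ is prime, let $B$ be the
set of branch points, and put $\lambda=\zeta_\ell-1$. Over a field containing
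$B$ and enough roots of unity, a Galois automorphism $\sigma$ acts on the
$\ell$-adic Tate module as $1+\lambda X_\sigma$, and modulo $\lambda$
\[
 (X_\sigma u)(a)=\sum_{b\in B,\ b\neq a}\chi_\sigma(a-b)\,\bigl(u(a)-u(b)\bigr).
\]
Here $u$ is an $\F_\ell$-valued function on $B$ and $\chi_\sigma$ is the Kummer
character of $\sigma$. So $X_\sigma$ reduces to the Laplacian of a weighted
graph on $B$. If the curve has CM, then certain of these Laplacians must
commute, and for $\ell=2$ certain others must be idempotent
(Proposition~\ref{Pcriterion}). Five short calculations with the regular
polyhedra show that these conditions, or a variant for $n=4$, fail.

The formula is a special case of the descent theory of Poonen and Schaefer
\cite{PS}; we include a direct proof. Closely related descriptions of the
$\lambda^2$-torsion are due to Yelton \cite{Yelton} and Zarhin \cite{Zarhin}
for hyperelliptic curves and to Arul \cite{Arul} for superelliptic curves.
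Garnek \cite{Garnek} uses descent information on this torsion to show that
generic superelliptic Jacobians have large $\ell$-adic image. From \cite{MP}
and \cite{OS} we take the list of curves, the reduction to divisors of $n$,
and the idea of looking at how branch points collide modulo small primes. In
particular, Proposition~\ref{Pcriterion}(ii) is a form of their obstruction
from bad reduction. What we add is the commutation criterion and its
application.

Our proof still treats several groups of curves separately, so it is not a
case-free explanation of the converse of Streit's criterion. That converse is
discussed for another family, the Heisenberg curves, in \cite{Noulas}.

%********************************************
\section{Preliminaries}

We fix $\Qb\subset\C$ and write $G_K$ for the absolute Galois group of a field
$K\subset\Qb$. Let $\Qtr$ be the field of all totally real algebraic numbers
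and put $\Omega=\Qtr(i)$. Then $\Omega$ contains every CM field and every root
of unity, and $|z|\in\Qtr$ for all $z\in\Omega$.

\subsection{Abelian varieties with CM}\label{SCM}
We use the following standard facts \cite[Ch.~II]{Shimura}. An abelian variety
$\cA$ has CM if and only if it is isogenous to a product $\prod\cA_i^{m_i}$,
where the $\cA_i$ are simple and pairwise non-isogenous and
$Z_i=\End^0\cA_i$ is a CM field of degree $2\dim\cA_i$. The CM type $\Phi_i$ of
$\cA_i$ is then primitive, that is, not induced from a proper subfield, and
$(Z_i,\Phi_i)$ determines $\cA_i$ up to isogeny. In particular, a curve covered
by a curve with CM has CM.

If $\cA$ has CM and is defined over a number field, then every inertia group
at a prime not dividing $\ell$ has finite image on the Tate module $T_\ell\cA$
\cite[Theorems 2 and 6]{ST}. The next lemma is also classical
(cf.\ \cite[\S8.5]{Shimura}).

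\begin{lem}\label{Lcenter}
Let $\cA$ be an abelian variety over a number field $K\subset\Omega$ which has
CM over $\C$, and let $Z$ be the center of $\End^0\cA_{\Qb}$.
\begin{enumerate}
\item[(i)] An open subgroup of $G_K$ acts on $T_\ell\cA\otimes\Q_\ell$ through
$Z\otimes\Q_\ell$.
\item[(ii)] The group $G_\Omega$ acts trivially on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\End^0\cA_{\Qb}=\prod M_{m_i}(Z_i)$ acts on
$H_1(\cA,\Q)=\bigoplus Z_i^{m_i}$ with commutant $Z=\prod Z_i$. An open
subgroup of $G_K$ commutes with all endomorphisms, and (i) follows.

The characters of $Z$ on the tangent space of $\cA$ form the set
$\Phi=\bigsqcup\Phi_i$, and their values lie in $\Omega$. Let
$\sigma\in G_\Omega$. If $Z$ acts on a tangent vector $t$ through $\varphi$,
then $\sigma(z)$ multiplies $\sigma t$ by $\sigma\varphi(z)=\varphi(z)$. So the
automorphism of $Z$ given by $\sigma$ preserves $\Phi$. It preserves each
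$Z_i$, because the pairs $(Z_i,\Phi_i)$ are pairwise non-isomorphic. Then
$\Phi_i$ is induced from the fixed field of $\sigma$ in $Z_i$, and this field
is $Z_i$ by primitivity.
\end{proof}

\subsection{Curves with many automorphisms}
By a theorem of Wolfart \cite{Wolfart} (see \cite[Theorem~2.1]{MP}), a curve
$\X$ of genus at least $2$ has many automorphisms if and only if $\X/\Aut\X$
has genus $0$ and $\X\to\X/\Aut\X$ has exactly three branch points.

%********************************************
\section{Superelliptic curves with many automorphisms}

As in \cite{OS}, a \emph{superelliptic curve} is a curve $\X\colon y^n=f(x)$ of
genus at least $2$ such that $f$ is separable, $\deg f$ is either divisible by
$n$ or prime to $n$, and the automorphism $\tau(x,y)=(x,\zeta y)$ generates a
normal subgroup of $\Aut\X$. Here $\zeta$ is a primitive $n$th root of unity.

Let $B\subset\P^1$ be a set of $r$ points and let $n\mid r$. We write
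$\X(B,n)$ for the curve $y^n=f(x_0,x_1)$, where $f$ is a binary form of degree
$r$ with zero set $B$ and $y$ has weight $r/n$. If $n'\mid n$, then $\X(B,n)$
covers $\X(B,n')$.

Identify $\P^1(\C)$ with the unit sphere, and write $a^*$ for the antipode of
$a$. Let $\Gamma$ be one of the rotation groups $A_4$, $S_4$, $A_5$, and let
$\tG\subset SU_2$ be its preimage. We use Klein's coordinates \cite{Klein}, in
which $\tG$ has entries in $\Q(\zeta_8)$ for $A_4$ and $S_4$, and in
$\Q(\zeta_5)$ for $A_5$. The groups $S_4$ and $A_5$ have three orbits with
nontrivial stabilizers: the vertices $V$, the face centers $F$ and the edge
midpoints $E$ of the octahedron or icosahedron. In the notation of
\cite{MP,OS}, they are the zeros of the following \emph{ground forms}, written
in the coordinate $x=x_0/x_1$; the forms for $V$ also vanish at $\infty$.
\[
\begin{array}{c|l|l}
 & S_4 & A_5\\ \hline
V & t_4=x(x^4-1) & s_5=x(x^{10}+11x^5-1)\\
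F & s_4=x^8+14x^4+1 & r_5=x^{20}-228(x^{15}-x^5)+494x^{10}+1\\
E & r_4=x^{12}-33x^8-33x^4+1
  & t_5=x^{30}+522(x^{25}-x^5)-10005(x^{20}+x^{10})+1
\end{array}
\]
Under $A_4\subset S_4$, the cube $F$ splits into two tetrahedra $F^{\pm}$, the
zeros of $x^4\pm2i\sqrt3x^2+1$. We write $p_4$ for the form of $F^+$, and we
denote unions of orbits by juxtaposition.

\begin{table}[ht]
\caption{The $68$ curves $\X(B,n)$. The curves in each row are numbered as in
\cite[Table~1]{OS}, by increasing $n$. The last column gives the propositions
that treat the boldface entries.}\label{Tlist}
\small
\begin{tabular}{|c|c|c|c|c|c|l|l|}
\hline
Nr. & $\Gamma$ & $B$ & $f$ & $r$ & $n$: CM & $n$: no CM & Proof\\
\hline\hline
0 & $A_4$ & $F^+$ & $p_4$ & 4 & 4 & &\\
1--3 & & $F^+V$ & $p_4t_4$ & 10 & 2 & $\b5,10$ & \ref{Pcube}\\
\hline
4--8 & $S_4$ & $E$ & $r_4$ & 12 & 2 & $\b3,\b4,6,12$ & \ref{Podd}, \ref{Pfour}\\
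9--11 & & $F$ & $s_4$ & 8 & & $\b2,4,8$ & \ref{Ppairs}\\
12--14 & & $V$ & $t_4$ & 6 & $2,3,6$ & &\\
15--19 & & $EF$ & $r_4s_4$ & 20 & & $\b2,4,\b5,10,20$ & \ref{Paxes}, \ref{Podd}\\
20--24 & & $EV$ & $r_4t_4$ & 18 & 2 & $\b3,6,9,18$ & \ref{Podd}\\
25--27 & & $FV$ & $s_4t_4$ & 14 & & $\b2,\b7,14$ & \ref{Ppairs}, \ref{Pcube}\\
28--30 & & $EFV$ & $r_4s_4t_4$ & 26 & & $\b2,\b{13},26$ & \ref{Paxes}, \ref{Podd}\\
\hline
31--35 & $A_5$ & $F$ & $r_5$ & 20 & & $\b2,4,\b5,10,20$ & \ref{Ppairs}, \ref{Podd}\\
36--40 & & $V$ & $s_5$ & 12 & 3 & $\b2,4,6,12$ & \ref{Ppairs}\\
41--47 & & $E$ & $t_5$ & 30 & 2 & $\b3,\b5,6,10,15,30$ & \ref{Podd}\\
48--52 & & $FV$ & $r_5s_5$ & 32 & & $\b2,4,8,16,32$ & \ref{Ppairs}\\
53--57 & & $EF$ & $r_5t_5$ & 50 & & $\b2,\b5,10,25,50$ & \ref{Paxes}, \ref{Podd}\\
58--64 & & $EV$ & $s_5t_5$ & 42 & & $\b2,\b3,6,\b7,14,21,42$ & \ref{Paxes}, \ref{Podd}\\
65--67 & & $EFV$ & $r_5s_5t_5$ & 62 & & $\b2,\b{31},62$ & \ref{Paxes}, \ref{Podd}\\
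\hline
\end{tabular}
\end{table}

\begin{prop}[{cf.\ \cite[\S3]{OS}}]\label{Plist}
A superelliptic curve with many automorphisms either appears in
Table~\ref{Tlist} or has an equation $y^n=x^k(x^m-1)$ with $k\in\{0,1\}$.
\end{prop}

\begin{proof}
The group $\Gamma=\Aut\X/\langle\tau\rangle$ acts faithfully on $\P^1$ and
preserves the branch locus $B$, which has at least three points. The local
monodromies at the points of $B$ are generators of $\langle\tau\rangle$, all
equal with at most one exception. Conjugation by an automorphism permutes
them, so it fixes the majority value. Hence $\tau$ is central, and an
exceptional point, if there is one, is fixed by $\Gamma$.

The map $\X\to\P^1/\Gamma$ has three branch points. So $|B|=3$ if $\Gamma$ is
trivial; $B$ contains exactly one free orbit if $\Gamma$ is cyclic and
nontrivial; and $B$ contains no free orbit otherwise. If $\Gamma$ is cyclic or
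dihedral, we can therefore choose $x$ so that $B\setminus\{0,\infty\}$ is the
set of $m$th roots of unity for some $m$, with any exceptional point at
$\infty$. This gives the stated equation.

If $\Gamma$ is $A_4$, $S_4$ or $A_5$, there is no exceptional point, so
$n\mid r$ and $\X=\X(B,n)$. A union of special $A_4$-orbits is either
$S_4$-stable or $S_4$-equivalent to $F^+$ or $F^+V$. The table lists all
resulting pairs $(B,n)$ except $(F^+,2)$, which has genus $1$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{OS}, curve number $0$ is printed with $f=t_4$.
The listed genus and group show that $p_4$ is meant. The curve $y^4=t_4$ has
CM as well, by Proposition~\ref{Pcyclic}.
\end{rem}

%********************************************
\section{Positive CM results}

We say that $\X$ \emph{satisfies Streit's criterion} if
$\Sym^2H^0(\X,\omega_\X)$ has no nonzero $\Aut\X$-invariant vector. It is
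enough to check this for a subgroup of $\Aut\X$.

\begin{lem}[Streit {\cite[Proposition 5]{Streit}}]\label{Lstreit}
A curve that satisfies Streit's criterion has CM.
\end{lem}

For $f$ separable, the holomorphic differentials on $y^n=f(x)$ have the
well-known basis
\begin{equation}\label{Ebasis}
 x^{i-1}\,dx/y^j,\qquad 0<j<n,\quad 0<i<j\deg(f)/n.
\end{equation}

\begin{prop}\label{Pcyclic}
The curves $y^n=x^k(x^m-1)$ with $k\in\{0,1\}$ satisfy Streit's criterion.
\end{prop}

\begin{proof}
Consider the automorphisms $(x,y)\mapsto(\alpha x,\beta y)$ with $\alpha^m=1$
and $\beta^n=\alpha^k$. They multiply the product of the basis vectors $(i,j)$
and $(i',j')$ by $\alpha^{i+i'}\beta^{-j-j'}$. This character is trivial only
if $j+j'=n$ and $m\mid i+i'-k$. But $j+j'=n$ gives $2\le i+i'<m+k$, so that
$0<i+i'-k<m$.
\end{proof}

\begin{prop}\label{Ppositive}
The nine curves in the column ``CM'' of Table~\ref{Tlist} satisfy Streit's
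criterion.
\end{prop}

\begin{proof}
Let $W_d$ be the space of binary forms of degree $d$. In homogeneous
coordinates, \eqref{Ebasis} reads
\begin{equation}\label{Eforms}
 H^0(\X,\omega_\X)=\bigoplus_{0<j<n}W_{jr/n-2}\cdot\frac{x_1dx_0-x_0dx_1}{y^j}.
\end{equation}
The group $\tG$ acts on $f$ by a character $\epsilon$. Each $g\in\tG$ lifts to
$\X$ by multiplying $y$ by an $n$th root of $\epsilon(g)$. As a representation
of $\tG$, the $\tau$-invariant part of $\Sym^2H^0(\X,\omega_\X)$ is
$\epsilon^{-1}$ times the sum of the spaces $W_{jr/n-2}\otimes W_{r-jr/n-2}$
for $0<j<n/2$ and, if $n$ is even, $\Sym^2W_{r/2-2}$. By the Clebsch--Gordan
formula, these are sums of spaces $W_d$ with $d\le r-4$. Moreover
$d\equiv r\pmod4$ if $n=2$, and $d\in\{4,6,8\}$ if $(r,n)=(12,3)$.

We must show that no nonzero form of such a degree $d$ transforms by
$\epsilon$. Such a form has a $\Gamma$-stable divisor. Since $d<|\Gamma|$ in
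all nine cases, it is a scalar times a product of ground forms. The candidates
are as follows.
\[
\begin{array}{c|c|c|c|c}
\Gamma & f & n & d & \text{products of ground forms}\\ \hline
A_4 & p_4 & 4 & 0 & 1\\
A_4 & p_4t_4 & 2 & 2,6 & t_4\\
S_4 & t_4 & 2,3,6 & \le2 & 1\\
S_4 & r_4 & 2 & 0,4,8 & 1,\ s_4\\
S_4 & r_4t_4 & 2 & 2,6,10,14 & t_4,\ s_4t_4\\
A_5 & s_5 & 3 & 4,6,8 & \text{none}\\
A_5 & t_5 & 2 & 2,6,\dots,26 & \text{none}
\end{array}
\]
In suitable coordinates, $\operatorname{diag}(\zeta_3,\zeta_3^{-1})$ lies in
$\widetilde A_4$ and $p_4$ becomes $x_0(x_0^3+x_1^3)$. So $p_4$ is not
invariant, which settles the first two rows. In Klein's coordinates,
$\operatorname{diag}(\zeta_8,\zeta_8^{-1})\in\widetilde S_4$ fixes $s_4$ and
changes the signs of $t_4$ and $r_4$. This settles the next three rows.
\end{proof}

%********************************************
\section{Negative CM results}

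Every entry in the column ``no CM'' of Table~\ref{Tlist} is a multiple of a
boldface entry in the same row. So it suffices to treat the $24$ boldface
entries. From now on, either $n=\ell$ is prime, or $n=4$ and $\ell=2$. Put
$J=\Jac\X(B,n)$. Let $K\subset\Omega$ be a number field that contains the
$2n$th roots of unity and satisfies $B\subset\P^1(K)$.

\subsection{Laplacians and the Galois action}
Let $M$ be the space of functions $B\to\F_\ell$ with sum zero, modulo the
constant functions. It has dimension $r-2$. A symmetric function $w$ on pairs
of distinct points of $B$ has a \emph{Laplacian}
\[
 (L_wu)(a)=\sum_{b\ne a}w(a,b)\bigl(u(a)-u(b)\bigr).
\]
This is a symmetric operator that kills the constants, so it acts on $M$. If
$w(a,b)=c+t(a)+t(b)$, then $L_w$ acts on $M$ as the scalar $\sum_b t(b)$,
because $\ell\mid r$.

Let $\chi\colon K^*\to\F_\ell$ be a homomorphism. Choose a basis of $K^2$ and
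vectors $\tilde a\in K^2$ representing the points $a\in B$, and put
$w(a,b)=\chi(\det(\tilde a,\tilde b))$. Other choices change $L_w$ on $M$ by a
scalar. We call any operator $L_w+c$ on $M$, with $c\in\F_\ell$, a
\emph{Laplacian of $\chi$}.

Put $\zeta_\ell=\zeta^{n/\ell}$. For $\sigma\in G_K$, define $\chi_\sigma$ by
$\sigma(z^{1/\ell})=\zeta_\ell^{\chi_\sigma(z)}z^{1/\ell}$. By Kummer theory,
every $\chi$ is of the form $\chi_\sigma$. If $\chi$ extends to $\Omega^*$,
then we may take $\sigma\in G_\Omega$.

Choose the coordinate $x$ over $K$ so that $\infty\notin B$, and use the model
$y^n=\prod_{a\in B}(x-a)$. Let $\cO=\Z_\ell[\zeta]$ and
$\Lambda=T_\ell J\otimes_{\Z_\ell[\tau]}\cO$, where $\tau\mapsto\zeta$. We
write $\lambda$ for both $\tau-1$ and $\zeta-1$.

\begin{lem}\label{Llaplace}
The $\cO$-module $\Lambda$ is free, and $\Lambda/\lambda\Lambda\cong M$. Each
$\sigma\in G_K$ acts on $\Lambda$ as $1+\lambda X_\sigma$, where $X_\sigma$
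reduces modulo $\lambda$ to a Laplacian of $\chi_\sigma$.
\end{lem}

\begin{proof}
By \eqref{Eforms}, the eigenvalues of $\tau$ on $H^1(\X,\C)$ are the nontrivial
$n$th roots of unity, each with multiplicity $r-2$. So $\Lambda$ has rank
$r-2$, and $\lambda$ is an isogeny of $J$ of degree $n^{r-2}$. For a function
$h$ on $\X_{\Qb}$, put $\tau h=h\circ\tau^{-1}$ and $\Nm h=\prod_i\tau^ih$. If
$h$ has order $m$ at $(a,0)$, then $\tau h/h$ takes the value $\zeta^{-m}$
there, since $y$ is a uniformizer.

We first describe $J[\lambda]$. Represent a class in $J[\lambda]$ by a divisor
$D$ that avoids the points $(a,0)$, and write $\lambda D=\dv h$. Then $\Nm h$
is constant, and we scale $h$ so that $\Nm h=1$. Now
$h(a,0)=\zeta^{\theta(a)}$ for a function $\theta\colon B\to\Z/n$. Modulo
constants, $\theta$ depends only on the class of $D$, since another choice of
$D$ multiplies $h$ by $\tau k/k$ with $k$ a unit at each $(a,0)$. So
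$[D]\mapsto\theta$ is a homomorphism.

For $u\colon B\to\Z$ with sum zero, put $D_u=\sum u(a)\cdot(a,0)$. Moving $D_u$
by a function $k$ of order $-u(a)$ at each $(a,0)$ gives $h=\tau k/k$, and
hence $\theta=u$. Modulo $n$ and modulo constants there are $n^{r-2}$ such
functions $u$. Therefore $J[\lambda]$ consists of the classes $[D_u]$, and
$\theta$ identifies it with the group of functions $B\to\Z/n$ of sum zero
modulo constants. Since $T_\ell J/\lambda T_\ell J\cong J[\lambda]$, we get
$\Lambda/\lambda\Lambda\cong M$, and $\Lambda$ is free by Nakayama's lemma. The
$D_u$ are defined over $K$, so $\sigma$ acts on $T_\ell J$ as
$1+\lambda X_\sigma$ for some $X_\sigma$ commuting with $\tau$.

To compute $X_\sigma[D_u]$, choose $D$ avoiding the points $(a,0)$ with
$\lambda D=D_u+\dv h$. Then $X_\sigma[D_u]=[\sigma D-D]$. Taking norms shows
that $\dv\Nm h=-nD_u$, so we may assume that $\Nm h=\prod_b(x-b)^{-u(b)}$. The
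function $hy^{u(a)}$ has a finite nonzero value $c_a$ at $(a,0)$. Evaluating
its norm at this point gives
\[
 c_a^n=\pm\prod_{b\neq a}(a-b)^{u(a)-u(b)}.
\]
The sign is an $n$th power in $K$. Finally,
$\lambda(\sigma D-D)=\dv(\sigma h/h)$, and $\sigma h/h$ has norm $1$ and value
$\sigma c_a/c_a$ at $(a,0)$. So the function $\theta$ attached to
$[\sigma D-D]$ satisfies
$\theta(a)\equiv\sum_{b\neq a}\chi_\sigma(a-b)(u(a)-u(b))\pmod\ell$.
\end{proof}

\subsection{The commutation criterion}
Suppose in this subsection that $J$ has CM, and let $Z$ be the center of
$\End^0J_{\Qb}$. It acts on $U=\Lambda\otimes_\cO\Qb_\ell$. Let
$U=\bigoplus U_\varphi$ be the decomposition into nonzero simultaneous
eigenspaces for $Z$. The group $G_K$ permutes the $U_\varphi$. All cycle
lengths are powers of $\ell$, because $G_K$ has pro-$\ell$ image on $\Lambda$
by Lemma~\ref{Llaplace}.

\begin{lem}\label{Lcycles}
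Let $\sigma,\sigma'\in G_K$.
\begin{enumerate}
\item[(i)] If $\sigma$ and $\sigma'$ preserve every $U_\varphi$, then their
commutator has finite order on $\Lambda$.
\item[(ii)] Let $U'$ be the sum of the $U_\varphi$ in a cycle of $\sigma$ whose
length is divisible by $n$. Then the multiset of reductions in
$\overline\F_\ell$ of the eigenvalues of $X_\sigma$ on $U'$ is invariant under
$\mu\mapsto\mu+1$.
\item[(iii)] An automorphism of $\Lambda$ of finite order that is congruent to
$1$ modulo $\lambda(\zeta_\ell-1)$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The commutator has determinant $1$ on each $U_\varphi$. By
Lemma~\ref{Lcenter}(i), some power of it is scalar on each $U_\varphi$. These
scalars are roots of unity.

(ii) Let $\delta$ act as $\zeta^j$ on $\sigma^jU_\varphi$. On $U'$ we have
$\delta\sigma\delta^{-1}=\zeta\sigma$, that is,
$\delta X_\sigma\delta^{-1}=1+\zeta X_\sigma$.

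(iii) No root of unity other than $1$ is $\ell$-adically closer to $1$ than
$\zeta_\ell$ is. So all the eigenvalues equal $1$.
\end{proof}

Let $d(a,b)$ be the Euclidean distance between points of the unit sphere. In
the standard basis,
\begin{equation}\label{Edist}
 d(a,b)=\frac{2\,|\det(\tilde a,\tilde b)|}{\|\tilde a\|\,\|\tilde b\|},
\end{equation}
and all the factors are totally real. A \emph{distance Laplacian} is one with
weights $\psi(d(a,b))$, for a homomorphism $\psi\colon(\Qtr)^*\to\F_\ell$. We
call an operator on $M$ \emph{admissible} if it is a distance Laplacian, or if
it is a Laplacian of some $\chi$ and has fewer than $\ell$ distinct
eigenvalues.

\begin{prop}\label{Pcriterion}
Suppose that $n=\ell$ is prime and that $J$ has CM.
\begin{enumerate}
\item[(i)] Any two admissible operators commute.
\item[(ii)] Let $\ell=2$, and let $v\colon K^*\twoheadrightarrow\Z$ be the
valuation at an odd prime. Then every Laplacian $L$ of $v\bmod 2$ satisfies
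$L^2=L$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We claim that an admissible operator is, up to adding a scalar, the
reduction of $X_\sigma$ for some $\sigma$ that preserves every $U_\varphi$. By
\eqref{Edist}, a distance Laplacian is a Laplacian of $z\mapsto\psi(|z|)$. This
character is defined on $\Omega^*$, so we can take $\sigma\in G_\Omega$ and
apply Lemma~\ref{Lcenter}(ii). In the other case, take any $\sigma$ with
$\chi_\sigma=\chi$. By Lemma~\ref{Lcycles}(ii), a nontrivial cycle of $\sigma$
would produce $\ell$ distinct eigenvalues. This proves the claim.

The commutator of two such elements $\sigma,\sigma'$ has finite order and is
congruent to $1$ modulo $\lambda^2$, so it is trivial on $\Lambda$. Hence
$X_\sigma$ and $X_{\sigma'}$ commute.

(ii) Choose $\sigma$ in an inertia group at $v$ that changes the sign of the
square root of a uniformizer. Then $\chi_\sigma=v\bmod2$, and $\sigma$ has
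finite order on $\Lambda$ by \S\ref{SCM}. As $\lambda=-2$, we have
$\sigma^2=1+4(X_\sigma^2-X_\sigma)$. Lemma~\ref{Lcycles}(iii) gives
$X_\sigma^2=X_\sigma$. The same relation holds for $X_\sigma+1$ modulo $2$.
\end{proof}

\subsection{Laplacians of valuations}\label{Svaluations}
Unless we say otherwise, $K$ is now the cyclotomic field of conductor
$\operatorname{lcm}(120,\ell)$. It contains the entries and the eigenvalues of
the elements of $\tG$, so $B\subset\P^1(K)$.

Let $(\Gamma,q)$ be one of $(S_4,3)$, $(A_5,3)$, $(A_5,4)$, $(A_5,5)$, and let
$p$ be the prime dividing $q$. If $q=4$, assume that $B=F$. The Sylow
$p$-subgroups $\Sigma_i$ of $\Gamma$ have order $q$. Their normalizers $N_i$
are dihedral of order $2p$ if $p$ is odd, and isomorphic to $A_4$ if $p=2$. Let
$P_i$ be the set of points of $B$ fixed by $\Sigma_i$, and let $R_i$ be the set
of all other $a\in B$ whose stabilizer $\Gamma_a$ lies in $N_i$. Concretely:
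\begin{itemize}
\item If $p$ is odd, then $P_i$ consists of the two poles of $\Sigma_i$, and
$R_i$ of the $2p$ points of $E$ on the corresponding equator. Each set is empty
if the relevant orbit is not part of $B$.
\item If $p=2$, then $P_i$ is empty and $R_i$ is an inscribed cube.
\end{itemize}

\begin{lem}\label{Lclusters}
Let $K$ be any number field over which $\tG$ and the points of $B$ are defined.
Let $v\colon K^*\twoheadrightarrow\Z$ be a valuation above $p$, and put
$\nu=v(p)/(p-1)$. There are decompositions $R_i=T_i\sqcup T_i^*$ such that the
sets $P_i\cup T_i$ are pairwise disjoint and are permuted by $\Gamma$, and such
that, for a suitable basis and suitable representatives,
\[
 w(a,b):=v(\det(\tilde a,\tilde b))=
 \begin{cases}
 2\nu&\text{if $p$ is odd and $a,b$ lie in the same $T_i$,}\\
 \nu&\text{for any other pair in the same $P_i\cup T_i$,}\\
 0&\text{otherwise.}
 \end{cases}
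\]
\end{lem}

\begin{proof}
Take a basis of a $\tG$-stable lattice over the valuation ring, and take the
$\tilde a$ primitive. Then $w(a,b)\geq0$, with strict inequality exactly when
$a$ and $b$ have the same reduction in $\P^1(\overline\F_p)$. The kernel of the
action of $\Gamma$ on this line is a normal $p$-subgroup, so it is trivial.

Let $g\in\tG$ lift a generator of $\Gamma_a$. In a basis of the lattice that
starts with $\tilde a$, we have
$g=\left(\begin{smallmatrix}\xi&c\\0&\xi^{-1}\end{smallmatrix}\right)$, where
$\xi^2$ has order $|\Gamma_a|$. The eigenvector $(c,\xi^{-1}-\xi)$ represents
$a^*$, and it is primitive because $g$ does not reduce to a scalar. Hence
\begin{equation}\label{Eantipode}
 w(a,a^*)=v(1-\xi^2)=
 \begin{cases}\nu&\text{if $a$ lies in some $P_i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

In characteristic $p$, an element of order $p$ has exactly one fixed point on
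$\P^1$, and the stabilizer of a point in a finite group has a normal Sylow
$p$-subgroup with cyclic quotient. So the abelian group $\Sigma_i$ has a unique
fixed point $z_i$, the stabilizer of $z_i$ is $N_i$, and all other points have
cyclic stabilizers of order prime to $p$. Suppose that $a\neq b$ reduce to one
of these other points. A cyclic group of rotations has only one axis, so
$b=a^*$, which contradicts \eqref{Eantipode}. Thus collisions happen only at
the $z_i$.

A point of $B$ that reduces to $z_i$ lies in $P_i\cup R_i$, and the points of
$P_i$ do reduce to $z_i$. If $a\in R_i$, then $a$ and $a^*$ reduce to the two
fixed points of $\Gamma_a$, so exactly one of them reduces to $z_i$. Let $T_i$
be the set of points of $R_i$ that reduce to $z_i$. If it is not empty, it is a
free $\Sigma_i$-orbit, that is, a regular $p$-gon on the equator or a regular
tetrahedron.

Now let $a\in P_i\cup T_i$ and $b\in T_i$ be distinct, at angle $\vartheta$. We
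have $w(a^*,b^*)=0$. Indeed, $\Gamma_a$ and $\Gamma_b$ generate $N_i$, so a
common reduction of $a^*$ and $b^*$ would be $z_i$, and $b^*$ does not reduce
to $z_i$. Rotating $a$ to $0$ and $b$ to $\tan(\vartheta/2)$, one finds the
cross-ratio
\[
 \frac{\det(\tilde a,\tilde b)\det(\widetilde{a^*},\widetilde{b^*})}
      {\det(\tilde a,\widetilde{a^*})\det(\tilde b,\widetilde{b^*})}
 =\pm\sin^2(\vartheta/2).
\]
Therefore $w(a,b)=w(a,a^*)+v(\sin^2(\vartheta/2))$. The number
$\sin^2(\vartheta/2)$ equals $1/2$ if $a$ is a pole. It equals
$|1-\zeta_p^j|^2/4$ with $p\nmid j$ on the $p$-gon, and $2/3$ on the
tetrahedron. The stated values follow.
\end{proof}

For our default field $K$, we have $\nu=1$ if $p$ is odd and $\nu=4$ if $p=2$.
The antipodal map is induced by $(x_0,x_1)\mapsto(-\bar x_1,\bar x_0)$, which
conjugates determinants. So the weights $w(a^*,b^*)$ give a Laplacian of the
complex conjugate valuation $\bar v$. Passing from $v$ to $\bar v$ thus
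replaces each $T_i$ by $T_i^*$.

For $S\subset B$, let $\Delta(S)$ be the Laplacian with weight $1$ on the pairs
in $S$ and weight $0$ elsewhere. Explicitly,
$\Delta(S)u=\bigl(|S|u-\sum_{a\in S}u(a)\bigr)1_S$.

\subsection{The non-hyperelliptic curves}

\begin{prop}\label{Podd}
Let $\ell$ be an odd prime dividing $r$. If $E\subset B$, or if $\Gamma=A_5$
and $B=F$, then $\X(B,\ell)$ does not have CM.
\end{prop}

\begin{proof}
If $E\subset B$, take $q=3$ for $S_4$ and $q=5$ for $A_5$. If $B=F$, take
$q=4$; in this case $\ell=5$. By Lemma~\ref{Lclusters},
\[
 L=\sum_i\bigl(\Delta(P_i\cup T_i)+\Delta(T_i)\bigr),\qquad
 L^*=\sum_i\bigl(\Delta(P_i\cup T_i^*)+\Delta(T_i^*)\bigr)
\]
are Laplacians of $v$ and $\bar v$ modulo $\ell$ (of $3v$ and $3\bar v$ if
$q=4$).

Put $k=|P_i|\in\{0,2\}$. The eigenvalues of $L$ and $L^*$ lie among $0,2q$ if
$k=0$, and among $0,q+2,2q+2$ if $k=2$. The cases with $k=2$ are $q=3$,
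$\ell\in\{5,13\}$ and $q=5$, $\ell\in\{3,7,31\}$. In the one case with
$\ell=3$, the numbers $0,7,12$ give only two residues. So $L$ and $L^*$ are
always admissible.

There are $q+1$ Sylow subgroups, and $\Gamma$ permutes them doubly
transitively. The $T_i$ partition an orbit of size $q(q+1)$, and so do the
$T_i^*$. Since $T_i\cap T_i^*=\emptyset$, it follows that $|T_i\cap T_j^*|=1$
for all $i\neq j$. Put
\[
 t=1_{T_1}-1_{T_2},\qquad t^*=1_{T_1^*}-1_{T_2^*},\qquad s=1_{P_1}-1_{P_2}.
\]
The formula for $\Delta$ gives
\[
 Lt=kt-qs,\qquad Ls=qs-kt,\qquad Lt^*=(2q+k)t^*+2t+s,
\]
and the same formulas hold for $L^*$ with $t$ and $t^*$ exchanged. Hence
\[
 [L,L^*]\,t=4(t+qt^*)\quad\text{if }k=0,\qquad
 [L,L^*]\,s=2q(t-t^*)\quad\text{if }k=2.
\]
Any function $t+ct^*$ equals $1$ on $T_1\cap T_3^*$ and $0$ on
$T_3\cap T_4^*$, so it is nonzero in $M$. Also $\ell\neq q$ when $k=2$. So $L$
and $L^*$ do not commute, and Proposition~\ref{Pcriterion}(i) applies.
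\end{proof}

The same two valuations handle the one boldface entry that is not prime.

\begin{prop}\label{Pfour}
The curve $y^4=r_4(x)$ does not have CM.
\end{prop}

\begin{proof}
Here $B=E$ is the $S_4$-orbit of $\zeta_8$, so we may take $K=\Q(\zeta_8)$. For
$q=3$ we then have $\nu=1/2$, and Lemma~\ref{Lclusters} gives the Laplacians
$L=\sum\Delta(T_i)$ and $L^*=\sum\Delta(T_i^*)$ over $\F_2$. With $t,t^*$ as
above, $[L,L^*]\,t=t+t^*\ne0$. The operator $L$ is a projection onto the
functions with sum zero on each of the four triangles $T_i$. So it has rank $8$
on the $10$-dimensional space $M$, and likewise for $L^*$.

Suppose that $J$ has CM, and choose $\sigma,\sigma^*\in G_K$ with Kummer
characters $v,\bar v$ modulo $2$. The automorphisms $(x,y)\mapsto(-x,y)$ and
$(x,y)\mapsto(1/x,y/x^3)$ commute with $\tau$ and have commutator $\tau^2$. So
they anticommute on each $U_\varphi$, and $\dim U_\varphi\geq2$. By
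Lemma~\ref{Lcycles}(ii), a cycle of $\sigma$ or $\sigma^*$ of length at least
$4$ would force both $0$ and $1$ to have multiplicity at least $4$ as
eigenvalues of $L$ or $L^*$. But the multiplicities are $2$ and $8$. Hence
$\sigma^2$ and $\sigma^{*2}$ preserve every $U_\varphi$.

Now $\lambda=i-1$ and $\sigma^2=1+\lambda^2Y$, where
$Y=X_\sigma^2+(2/\lambda)X_\sigma$. Since $L^2=L$, the reduction of $Y$ is $L$
up to adding a scalar. The same holds for $\sigma^*$ and $L^*$. The commutator
of $\sigma^2$ and $\sigma^{*2}$ is congruent to $1$ modulo $\lambda^4$, so it is
trivial by Lemma~\ref{Lcycles}(i) and (iii). Thus $L$ and $L^*$ commute, a
contradiction.
\end{proof}

\begin{prop}\label{Pcube}
The curves $y^5=p_4t_4$ and $y^7=s_4t_4$ do not have CM.
\end{prop}

\begin{proof}
The set $V$ consists of the points $\pm e_1,\pm e_2,\pm e_3$, and $B\setminus V$
consists of four or eight of the points $(\pm1,\pm1,\pm1)/\sqrt3$. Put
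$\eta=2+\sqrt3$, the fundamental unit of $\Q(\sqrt3)$. We have
$d^2\in\{2,4\}$ on $V$ and $d^2\in\{4/3,8/3,4\}$ on $F$. For $a\in V$ and
$b\in F$ with $\langle a,b\rangle=\pm1/\sqrt3$, we have
$d(a,b)^4=\frac83\eta^{\mp1}$.

The numbers $2,3,\eta$ are independent modulo $\ell$th powers in $\Q(\sqrt3)$.
They remain so in $\Qtr$, because an irreducible polynomial $x^\ell-c$ with
$\ell$ odd has non-real roots. So there are homomorphisms $\psi_1,\psi_2$ that
send $(2,3,\eta)$ to $(0,0,-2)$ and $(1,3,0)$ respectively. Let $L_1,L_2$ be the
distance Laplacians with weights $\psi_1(d^2)$ and $\psi_2(d^2)$.

The weights of $L_1$ are $\sqrt3\langle a,b\rangle=\pm1$ between $V$ and $F$,
and $0$ otherwise. The weights of $L_2$ are $2$ on antipodal pairs, $1$ on the
edges of the octahedron, $-1$ on the edges of the cube, and $0$ otherwise. Let
$u$ be the first coordinate on $V$, and let $u'$ be $\sqrt3$ times the first
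coordinate on $B\setminus V$, both extended by zero. Then
\[
 L_1u=-2u',\qquad L_2u=8u,\qquad
 L_2u'=\begin{cases}0&\text{if }B=F^+V,\\2u'&\text{if }B=FV.\end{cases}
\]
So $[L_1,L_2]\,u$ equals $-16u'$ in the first case and $-12u'$ in the second.
These are nonzero in $M$ for $\ell=5$ and $\ell=7$ respectively, and
Proposition~\ref{Pcriterion}(i) applies.
\end{proof}

\subsection{The hyperelliptic curves}
We reprove the ten negative cases of \cite{MP}.

\begin{prop}\label{Ppairs}
The curves $y^2=f$ for $f=s_4$, $s_4t_4$, $r_5$, $r_5s_5$, $s_5$ do not have
CM.
\end{prop}

\begin{proof}
Take $q=3$ in the first four cases and $q=5$ in the last. Then the $T_i$ are
empty and the $P_i$ are pairs, so $L=\sum\Delta(P_i)$ is a Laplacian of
$v\bmod2$. We have $L^2=2L=0$. But for $a\in P_1$ and $b\in P_2$, the function
$L(1_a+1_b)=1_{P_1}+1_{P_2}$ is not constant. So $L^2\neq L$, and
Proposition~\ref{Pcriterion}(ii) applies.
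\end{proof}

\begin{prop}\label{Paxes}
The curves $y^2=f$ for $f=r_4s_4$, $r_4s_4t_4$, $s_5t_5$, $r_5t_5$,
$r_5s_5t_5$ do not have CM.
\end{prop}

\begin{proof}
Take $q=p=5$ for $s_5t_5$ and $q=p=3$ otherwise. Let $\bar B$ be the set of
axes $\{a,a^*\}$ with $a\in B$. Call the axes $P_i$ \emph{nodes} and the axes of
$E$ \emph{links}. Each link is perpendicular to exactly two nodes, and we
regard it as joining them. The resulting graph is the complete graph on $p+1$
nodes in the first three cases, and the Petersen graph in the last two. Let $A$
be the symmetric matrix indexed by $\bar B$ whose entry is $1$ for an incident
node and link, and $0$ otherwise. Let $\pi^*\colon\F_2^{\bar B}\to\F_2^B$ be
the pullback map and $\pi_*$ its transpose.

By Lemma~\ref{Lclusters}, the weights $w(a,b)+w(a^*,b^*)$ of $v+\bar v$ are odd
exactly between $P_i$ and $R_i$. Every point has an even number of such
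neighbors, so their Laplacian modulo $2$ is $L_1=\pi^*A\pi_*$. Since
$\pi_*\pi^*=0$, we have $L_1^2=0$, and $L_1$ is admissible.

For an element $\gamma\in G_\Q$ to be chosen, define $\psi$ on $(\Qtr)^*$ by
$(-1)^{\psi(z)}=\operatorname{sign}\gamma(z)$, and let $L_2$ be the
corresponding distance Laplacian. We have $d(a,b)d(a,b^*)=2\sin\vartheta$,
where $\vartheta$ is the angle between the two axes. Hence
$L_2\pi^*=\pi^*\bar L$, where $\bar L$ is the Laplacian on $\bar B$ with weights
$\psi(\sin\vartheta)$. By transposition $\pi_*L_2=\bar L\pi_*$, and so
\[
 [L_2,L_1]=\pi^*C\pi_*,\qquad C=\bar LA+A\bar L.
\]
For a node $\alpha$ and a link $e$,
\begin{equation}\label{EC}
 C(\alpha,e)=\sum_{\text{nodes }\beta\in e}\bar L(\alpha,\beta)
 +\sum_{\text{links }e'\ni\alpha}\bar L(e,e').
\end{equation}

It suffices to find nodes $\alpha,\alpha'$ and a link $e$ with
$C(\alpha,e)\neq C(\alpha',e)$. Indeed, $\bar LA$ is $\Gamma$-invariant, $C$ is
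the sum of this matrix and its transpose, and some element of $\Gamma$
exchanges $\alpha$ and $\alpha'$. So $C(\alpha,\alpha)=C(\alpha,\alpha')=0$. For
$a\in\alpha$ and $a'\in\alpha'$, the function $[L_2,L_1](1_a+1_{a'})$ is then
$0$ on $\alpha$ and $1$ on $e$. Thus $L_1$ and $L_2$ do not commute on $M$, and
Proposition~\ref{Pcriterion}(i) applies.

\smallskip\noindent\textbf{i) The complete graphs.}
Here $\Gamma$ is doubly transitive on the nodes, so all pairs of nodes have the
same weight. Also, any three nodes are permuted cyclically by a rotation, so
the three pairs of links in a triangle have the same weight. If
$\alpha\notin e$, then the first sum in \eqref{EC} has two equal terms. In the
second sum, the two links that complete the triangle on $\alpha$ and $e$ have
equal weights, and the half-turn about $e$ need not preserve the rest, so we
treat them as follows. For $p=3$ the only remaining link is opposite to $e$,
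hence perpendicular to it, and has weight $\psi(1)=0$. For $p=5$ there are
three remaining links, all disjoint from $e$. Two distinct links share a node
exactly when their half-turns generate a dihedral group of order $10$, so these
three meet $e$ at angles $\pi/2$ or $\pi/3$. We shall take $\gamma$ to fix
$\sqrt3$ when $p=5$, so they too have weight $0$. Therefore $C(\alpha,e)=0$ for
$\alpha\notin e$.

Now let $\alpha\in e$. The second sum in \eqref{EC} is the sum of the weights
from $e$ to all other axes, plus the sum of the weights from $e$ to the other
links through $\alpha$. The half-turn about $e$ preserves both of these sets of
axes. It pairs off the axes not perpendicular to $e$, and the perpendicular
ones have weight $0$. So the second sum vanishes. In the first sum, the common
weight between nodes occurs $p+1$ times and cancels. This leaves
\[
 C(\alpha,e)=\psi(\Pi),\qquad
 \Pi=\prod_{c\in\bar B\text{ not a node}}\sin\angle(\alpha,c).
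\]
For $S_4$, take $\alpha$ through $(1,1,1)$. The six axes of $E$ have sines $1$
and $1/\sqrt3$, three times each, and the three axes of $V$ have sine
$\sqrt{2/3}$. For $A_5$, take $\alpha$ through $(0,1,\phi)$, where $\phi$ is
the golden ratio. The three coordinate axes represent the three orbits of links
under rotation about $\alpha$, and the product of their sines is
$\phi/(1+\phi^2)=1/\sqrt5$. So $\Pi$ is a rational multiple of $\sqrt3$,
$\sqrt2$, $\sqrt5$ for $f=r_4s_4$, $r_4s_4t_4$, $s_5t_5$ respectively. Choose
$\gamma$ with $\gamma(\Pi)=-\Pi$, and with $\gamma(\sqrt3)=\sqrt3$ in the last
case. Then $C(\alpha,e)=1$ for $\alpha\in e$, as required.

\smallskip\noindent\textbf{ii) The Petersen graph.}
Choose $\gamma$ fixing $\Q(\zeta_{60})$ with $\gamma(\sqrt2)=-\sqrt2$. The
product of the half-turns about two links is a rotation of order $2$, $3$ or
$5$ through twice the angle between them. So the sine of this angle lies in
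$\Q(\zeta_{60})$, and the second sum in \eqref{EC} vanishes when
$\alpha\notin e$.

Label each node by the two letters fixed by the corresponding $3$-cycles in
$A_5$. Two nodes whose labels meet are diagonals of an inscribed cube; they
have sine $2\sqrt2/3$ and weight $1$. Two nodes with disjoint labels pass
through adjacent vertices of the dodecahedron $F$; they have sine $2/3$ and
weight $0$. The axis $e$ of $(12)(34)$ joins the nodes $12$ and $34$. Hence
$C(13,e)=1+1=0$ and $C(15,e)=1+0=1$, as required.
\end{proof}

We can now assemble the main theorem.

\begin{thm}[Obus--Shaska]\label{Tmain}
Of the $68$ curves in Table~\ref{Tlist}, those numbered $0$, $1$, $4$, $12$,
$13$, $14$, $20$, $37$ and $41$ have CM, and the other $59$ do not.
\end{thm}

\begin{proof}
The nine curves have CM by Proposition~\ref{Ppositive} and Lemma~\ref{Lstreit}.
Propositions \ref{Podd}, \ref{Pfour}, \ref{Pcube}, \ref{Ppairs} and \ref{Paxes}
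exclude $11$, $1$, $2$, $5$ and $5$ curves respectively, and these are the $24$
boldface entries. Each remaining curve covers one of these, so it does not have
CM either.
\end{proof}

\begin{cor}[Obus--Shaska]\label{Cmain}
A superelliptic curve with many automorphisms has CM if and only if it
satisfies Streit's criterion.
\end{cor}

\begin{proof}
Sufficiency is Lemma~\ref{Lstreit}. Conversely, by Proposition~\ref{Plist} and
Theorem~\ref{Tmain}, such a curve with CM is one of the curves of
Proposition~\ref{Pcyclic} or Proposition~\ref{Ppositive}.
\end{proof}

\end{document}
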